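\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\bka}[1]{\langle #1 \rangle}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{_{\mathrm{loc}}}
\newcommand{\myproof}{\noindent{\it Proof}.\quad}
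\newcommand{\myendproof}{\hfill$\square$\par\medskip}
\newcommand{\myremark}{\noindent{\it Remark}.\quad}

\begin{document}

\title{A short proof of convergence for nonlinear Schr\"odinger
equations with small data near first excited states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nakanishi, Phan and Tsai studied the cubic Schr\"odinger equation in
$\R^3$ with a potential having at least three eigenvalues. They proved
that a small localized solution which starts near a first excited
state tends locally, at the rate $t^{-1/2}$, to a ground state or to a
first excited state. We give a short proof of their theorem, with the
same dependence of the constants on the size of the data and under
slightly weaker hypotheses. It uses a single system of coordinates for
all times, and the only decay estimate it quotes is the
$L^1$--$L^\infty$ bound for the linear equation. The convergence and
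its rate both follow from one differential inequality, integrated
first without and then with a weight in time.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $V$ be a real decaying potential on $\R^3$, let $H_0=-\Delta+V$,
and let $\kappa=\pm1$. The subject of this paper is the Cauchy problem
\begin{equation}\label{Sch}
i\partial_t\psi=H_0\psi+N(\psi),\qquad N(\psi)=\kappa|\psi|^2\psi,
\qquad \psi(0)=\psi_0 .
\end{equation}
It is locally well-posed in $H^1$, see \cite{Caz}. The solution lies in
$C_tH^1\cap C^1_tH^{-1}$, continues as long as its $H^1$-norm is
bounded, and conserves the mass and the energy%
\footnote{We write $(f,g)=\int\bar fg\,dx$ and $\bka{f,g}=\Re(f,g)$.
Also $\bka{x}=(1+|x|^2)^{1/2}$.}
\begin{equation}
\cM[\psi]=\frac12\norm{\psi}_{L^2}^2,\qquad
\cE[\psi]=\frac12\bka{H_0\psi,\psi}+\frac\kappa4\norm{\psi}_{L^4}^4 .
\end{equation}

Suppose that $H_0$ has simple eigenvalues $e_0<\dots<e_K<0$ with real
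normalized eigenfunctions $\phi_0,\dots,\phi_K$. For each $k$ and each
small $n>0$, the Lyapunov--Schmidt reduction gives exactly one solution
$(Q,E)=(Q_{k,n},E_{k,n})$ of
\begin{equation}\label{Q.eq}
H_0Q+N(Q)=EQ,\qquad (\phi_k,Q)=n,\qquad
\norm{Q-n\phi_k}_{H^2}+|E-e_k|=O(n^2).
\end{equation}
These {\it nonlinear bound states} are called {\it ground states} if
$k=0$ and {\it excited states} otherwise. One would like to know which
of them a small solution of \eqref{Sch} approaches, and how quickly.

Earlier results are conveniently arranged by the number of eigenvalues.

With one eigenvalue, small localized solutions settle on the ground
state family, by the work of Soffer and Weinstein \cite{SW1} and of
Pillet and Wayne \cite{PW}. Gustafson, Nakanishi and Tsai \cite{GNT}
extended this to data in $H^1$, for which the convergence can be
arbitrarily slow.

With two eigenvalues, the discrete modes lose energy to the continuous
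spectrum through the nonlinear Fermi Golden Rule \cite{Sig,BP,SW2}.
The resulting dynamics was determined by Tsai and Yau
\cite{TY1,TY2,TY3} and by Soffer and Weinstein \cite{SW3}.

With three or more eigenvalues, Tsai \cite{T} treated data that are not
too close to an excited state. Nakanishi, Phan and Tsai \cite{NPT}
treated data near $Q_{1,n}$, and obtained convergence to a ground state
or a first excited state with an error $O(n^{-1}t^{-1/2})$. Later,
Cuccagna and Maeda \cite{CM1} showed that every small $H^1$ solution
splits into a bound state and a scattering wave, and they simplified
their proof considerably in \cite{CM2,CM3} by means of {\it refined
profiles}. Their theorem does not contain that of \cite{NPT}. It gives
no rate, and in \cite{CM2,CM3} it is stated for rationally independent
eigenvalues, with a Fermi Golden Rule for every minimal resonance. For
Klein--Gordon equations with several eigenvalues, rates of decay to
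zero were found by Lei, Liu and Yang \cite{LLY}.

\medskip

The purpose of this paper is to give a short proof of the theorem of
\cite{NPT}, rate included. The original argument is the only one we
know of. It follows the solution through four regimes, in coordinates
that change along the way. It also needs decay estimates, uniform in
$n$, for the linearization at $Q_{1,n}$, a non-self-adjoint operator
whose unstable eigenfunctions spread over distances of order $n^{-4}$.
Three observations allow us to do without these steps.

First, in the norm of $X=L^4+L^\infty$ the linear decay rate is
integrable in time, both at $0$ and at $\infty$, and the conservation
laws make the nonlinearity a small Lipschitz perturbation. Hence the
dispersive part of the solution is bounded at each time by a
convolution of its source. We need no Strichartz or singular decay
estimates for this, and no bootstrap on decay rates.

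Second, a refined profile truncated at cubic harmonics suffices, and it
comes from one application of the implicit function theorem. If $\si$
denotes the size of its error, then the action $S$ of the profile
satisfies $\dot S\le-c\si^2$ up to terms that can be absorbed. This
gives convergence.

Third, the rate can be proved after the limit is known. Near either
limit one has, roughly, $|S-S_+|\lec\si/n$, where $S_+$ is the limiting
action. Integrating the same inequality against the weight
$\min(1+t,T)^{3/2}$ then gives $\int_T^\infty\si^2\lec n^{-2}T^{-1}$ for
large $T$. This step does not require $S-S_+$ to have a sign, so it
treats the stable and the unstable limit together. The unstable mode is
then bounded by integrating its equation back from $t=\infty$.

Several of the tools are borrowed. The refined profile and the use of
its energy as a Lyapunov function are due to Cuccagna and Maeda
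\cite{CM2}. The identities in Lemma \ref{th:basic} follow their papers
\cite{CM3,CM4}, and the argument for convergence in \S4 is a version of
theirs. Sum norms such as $L^2+L^\infty$ were used for decay estimates
by Rodnianski, Schlag and Soffer \cite{RSS}. Time-weighted energy
estimates, and inequalities of \L ojasiewicz type between a Lyapunov
function and its dissipation, are familiar from dissipative equations.
What we add is their combination in Lemma \ref{th:eta} and in \S5. The
borrowed steps are all proved below.

\bigskip

We make the following assumptions, in which
$P_c=1-\sum_j\phi_j(\phi_j,\cdot)$.

\medskip

\noindent{\bf Assumption A0}. The eigenvalues of $H_0$ on $L^2(\R^3)$
are $e_0<e_1<\dots<e_K<0$, where $K\ge2$, and all of them are simple.

\noindent{\bf Assumption A1}. The potential is real and
$|V(x)|\lec\bka{x}^{-3-s}$ for some $s>0$. The operator $H_0$ has
neither an eigenvalue nor a resonance at zero energy.

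\noindent{\bf Assumption A2}. One has $e_0<2e_1<4e_2$. Moreover, for
$m\in\{0,1\}$ and $m<k\le K$,
\begin{equation}\label{FGR}
\lim_{\e\to0+}\Im\big(\phi_m\phi_k^2,\,
(H_0+e_m-2e_k-i\e)^{-1}P_c\,\phi_m\phi_k^2\big)>0 .
\end{equation}

\noindent{\bf Assumption A3}. For $j=2,3$, two sums of $j$ eigenvalues
(repetitions allowed) are equal only if they have the same terms up to
order.

\medskip

Assumptions A0 and A3 are those of \cite{NPT}, while A1 and A2 are
implied by the assumptions of the same names there. In particular,
\eqref{FGR} is the case $l=k$, $s=0$ of the condition $\gamma_0>0$ of
\cite{NPT}. For any fixed $r_1>3/2$ we put
$\norm{f}_{L^2\loc}=\norm{\bka{x}^{-r_1}f}_{L^2}$.

\begin{theorem}\label{mainthm}
Let A0--A3 hold and let $\delta>0$. There exist $C_0,C_1,n_0>0$ with
the following property. Suppose that $0<n<n_0$,
$\psi_0\in H^1\cap L^1$, and
$\norm{\psi_0-n\phi_1}_{H^1}\le n^{1+\delta}$. Then the solution of
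\eqref{Sch} exists for all $t\ge0$, and there are $m\in\{0,1\}$,
$n_+\in(C_1^{-1}n,C_1n)$ and $\theta\in C([0,\infty),\R)$ such that
\begin{equation}\label{eq:main}
\limsup_{t\to\infty}\ t^{1/2}\,
\norm{\psi(t)-Q_{m,n_+}e^{i\theta(t)}}_{L^2\loc}\le C_0/n .
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{NPT}, which also requires
$\delta\le1/10$, $n=(\phi_1,\psi_0)$, and the bound $n^{1+\delta}$ in
$L^1$. The intermediate propositions of \cite{NPT} describe in addition
how long the passage from $Q_1$ to $Q_0$ takes. That information is not
part of the theorem, and we do not derive it.

The paper is organized as follows.

In \S2 we collect the facts about $H_0$ that we need, together with a
convolution inequality.

In \S3 we construct the profile, decompose the solution, and derive the
differential inequality for the action, Proposition \ref{th:diss}.

In \S4 we integrate this inequality and obtain $m$ and $n_+$.

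In \S5 we integrate it with a weight and obtain \eqref{eq:main}.

Throughout, the positive constants $c,C$ and those implicit in $\lec$,
$\sim$ and $O(\cdot)$ depend only on $V$ and $r_1$. A constant written
$C_*$ may depend on the solution, but not on the times $t,\tau,T$. We
decrease $n_0$ finitely many times without saying so.

\section{Linear analysis}

We use the spaces
\begin{equation}
X=L^4+L^\infty,\qquad Y=L^{4/3}\cap L^1,\qquad
W=\{u:\ u,\Delta u\in L^1\cap L^2\}
\end{equation}
with their natural norms. Note that
$\int|fg|\le\norm{f}_X\norm{g}_Y$, that $H^1\subset X\subset L^2\loc$,
that $L^1\cap L^2\subset Y$, and that $W\subset H^2\subset L^\infty$.

\subsection{Decay estimate}

Goldberg and Schlag \cite[Theorem 2]{GS} proved that Assumption A1
implies
\begin{equation}\label{GS}
\norm{e^{-itH_0}P_cf}_{L^\infty}\lec|t|^{-3/2}\norm{f}_{L^1}.
\end{equation}
(Under A1 the spectrum in $[0,\infty)$ is purely absolutely continuous,
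so $P_c$ is the projection that appears there.) It is convenient to
keep a little of this decay in reserve. We therefore set
\begin{equation}
\al(t)=\min(t^{-3/4},t^{-4/3}),\qquad t>0 .
\end{equation}

\begin{lemma}[Decay and product estimates]\label{th:decay}
For $t>0$,
\begin{align}
\norm{e^{-itH_0}P_cf}_X&\lec\min(1,t^{-1/6})\,\al(t)\norm{f}_Y,
\label{decay}\\
\norm{fgh}_Y&\lec\norm{f}_{H^1}\norm{g}_{H^1}\norm{h}_X .
\label{product}
\end{align}
\end{lemma}

\myproof For $t\ge1$, \eqref{decay} follows from \eqref{GS}. For
$t\le1$ use the $L^{4/3}\to L^4$ bound $Ct^{-3/4}$, which comes from
interpolating \eqref{GS} with the $L^2$ bound. For \eqref{product},
Sobolev's inequality gives
$\norm{fg}_{L^1\cap L^2}\lec\norm{f}_{H^1}\norm{g}_{H^1}$. By H\"older's
inequality, multiplication by a function in $L^4$ or in $L^\infty$ maps
$L^1\cap L^2$ boundedly into $Y$. \myendproof

For functions of time we write $f*g(t)=\int_0^tf(t-s)g(s)\,ds$.

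\begin{lemma}[Convolution estimates]\label{th:conv}
We have $\al*\al\lec\al$. Moreover, let $w(t)=\min(1+t,T)^{3/4}$ with
$T\ge1$. Then for $f\ge0$, uniformly in $T$ and $\tau\in(0,\infty]$,
\begin{equation}\label{conv}
\norm{w\,(\al*f)}_{L^2(0,\tau)}\lec\norm{wf}_{L^2(0,\tau)} .
\end{equation}
\end{lemma}

\myproof Since $\al$ is decreasing and integrable,
$\al*\al(t)\le2\norm{\al}_{L^1}\al(t/2)\lec\al(t)$.

For \eqref{conv} we may assume that $f=0$ outside $(0,\tau)$. Let
$0\le s\le t$. If $s\ge T-1$, then $w(t)=w(s)$. Otherwise
$w(s)=(1+s)^{3/4}$ and $w(t)\le w(s)+(t-s)^{3/4}$. Hence
\[
w\,(\al*f)\le\al*(wf)+(t^{3/4}\al)*(f1_{[0,T-1]}).
\]
Here $\al\in L^1$ and $t^{3/4}\al=\min(1,t^{-7/12})\in L^2$. Also
$\norm{f1_{[0,T-1]}}_{L^1}\le\norm{(1+t)^{-3/4}}_{L^2}\norm{wf}_{L^2}$.
Young's inequality now gives \eqref{conv}. \myendproof

\subsection{Resolvents}

\begin{lemma}[Negative energies]\label{th:res}
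Each $\phi_j$ belongs to $W$. If $\om<0$ is not an eigenvalue, then
$H_0-\om:W\to L^1\cap L^2$ is an isomorphism. If $\om=e_j$, it is an
isomorphism between the subspaces orthogonal to $\phi_j$.
\end{lemma}

\myproof The corresponding statements for $H_0-\om:H^2\to L^2$ hold by
the spectral theorem. So it suffices to show that $u\in W$ whenever
$u\in H^2$, $\om<0$ and $f=(H_0-\om)u\in L^1\cap L^2$. Since
$V\in L^2\cap L^\infty$, we have $(-\Delta-\om)u=f-Vu\in L^1\cap L^2$.
As $(-\Delta-\om)^{-1}$ is convolution with an integrable function, $u$
lies in $L^1$, and then so does $\Delta u$. \myendproof

\begin{lemma}[Outgoing waves]\label{th:out}
Let $G=P_cG\in L^1\cap L^2$ and $\om\in\R$. The integral
$\Xi=\int_0^\infty e^{-is(H_0-\om)}G\,ds$ converges in $X$, and
\begin{equation}\label{gamma}
\bka{G,\Xi}=\lim_{\e\to0+}\Im\big(G,(H_0-\om-i\e)^{-1}G\big)\ge0 .
\end{equation}
This number is zero if $\om<0$.
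\end{lemma}

\myproof The integral converges by \eqref{decay}. The equality follows
by dominated convergence from
$(H_0-\om-i\e)^{-1}=i\int_0^\infty e^{-\e s}e^{-is(H_0-\om)}ds$. The
imaginary part in \eqref{gamma} equals
$\e\norm{(H_0-\om-i\e)^{-1}G}_{L^2}^2$. This is nonnegative, and it is
at most $\e\om^{-2}\norm{G}_{L^2}^2$ if $\om<0$. \myendproof

\section{Equations and main terms}

We shall write $\psi=\Phi(z)+\eta$, where
$z=(z_0,\dots,z_K)\in\C^{K+1}$ and $\Phi(z)$ is a correction of
$\sum z_j\phi_j$. We regard $\C^{K+1}$ as a real vector space and
denote the derivative in $z$ by $D$.

\subsection{The profile}

By an {\it index} we mean a vector $\nu\in\Z^{K+1}$ with
$\sum_j\nu_j=1$. Its length $|\nu|=\sum_j|\nu_j|$ is odd. Let $\nu^\pm$
be its positive and negative parts, and put
\[
z^\nu=\prod_jz_j^{\nu_j^+}\bar z_j^{\nu_j^-},\qquad
\om_\nu=\sum_j\nu_je_j .
\]
With $\one_0,\dots,\one_K$ denoting the standard basis vectors, let
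\begin{gather*}
\La=\{\nu:|\nu|\le3\},\qquad \La_1=\La\setminus\La_0,\\
\La_0=\{\one_j:0\le j\le K\}\cup
\{2\one_m-\one_j:\ m\in\{0,1\},\ m<j\le K\}.
\end{gather*}
Clearly $\om_\nu<0$ for $\nu\in\La_0$. We shall solve the equation
exactly for these harmonics. All the others are controlled by
\begin{equation}\label{sigma.def}
\si(z)=|z_0|\sum_{j\ge1}|z_j|^2+|z|\sum_{j\ge2}|z_j|^2 .
\end{equation}

\begin{lemma}\label{th:index}
{\rm(i)} The numbers $\om_\nu$, $\nu\in\La$, are distinct. In
particular, $\om_\nu$ is not an eigenvalue of $H_0$ if $|\nu|=3$.

{\rm(ii)} For every index $\nu\notin\La_0$ we have
$|z^\nu|\le|z|^{|\nu|-3}\si(z)$.
\end{lemma}

\myproof (i) If $\om_\mu=\om_\nu$, then
$\sum_j(\mu_j^++\nu_j^-)e_j=\sum_j(\nu_j^++\mu_j^-)e_j$. The two sides
are sums of the same number of eigenvalues, at most three. By A0 and
A3, $\mu^++\nu^-=\nu^++\mu^-$, that is, $\mu=\nu$.

(ii) If $\sum_{j\ge2}|\nu_j|\ge2$, use the second term of $\si$. If
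$\nu_0\ne0$ and $\sum_{j\ge1}|\nu_j|\ge2$, use the first. In the
remaining cases either $\sum_{j\ge1}|\nu_j|\le1$, or $\nu_0=0$ and
$\sum_{j\ge2}|\nu_j|\le1$. Since $\sum_j\nu_j=1$, each of these forces
$\nu\in\La_0$. \myendproof

Every index of length three has the form $\nu=\one_j+\one_k-\one_l$
with $l\ne j,k$. For such $\nu$ we set
\begin{equation}
G_\nu=\kappa(2-\delta_{jk})P_c(\phi_j\phi_k\phi_l)\in L^1\cap L^2 .
\end{equation}
The next statement is a truncated form of the refined profile of
\cite{CM2}.

\begin{proposition}[Profile]\label{th:profile}
There are smooth functions $\varpi(I)\in\R^{K+1}$, $U_\nu(I)\in W$ and
$R_\nu(I)\in L^1\cap L^2$, defined for $I$ near $0\in\R^{K+1}$, with
\[
\varpi_j(0)=e_j,\qquad U_{\one_j}(0)=\phi_j,\qquad
(\phi_j,U_{\one_j}(I))=1,\qquad R_\nu(0)=G_\nu\quad(\nu\in\La_1),
\]
such that the following holds. For small $z$, put
$I=(|z_0|^2,\dots,|z_K|^2)$ and
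\[
\Phi(z)=\sum_{\nu\in\La}z^\nu U_\nu(I),\qquad
R(z)=\sum_{\nu\notin\La_0,\ |\nu|\le9}z^\nu R_\nu(I),\qquad
v(z)=\big(-i\varpi_j(I)z_j\big)_{j=0}^K .
\]
Then
\begin{equation}\label{profile}
H_0\Phi+N(\Phi)=iD\Phi\,v+R .
\end{equation}
\end{proposition}

\myproof We look for real-valued $U_\nu$. The vector field $v$
annihilates $I$, and $D(z^\nu)v=-i(\nu\cdot\varpi)z^\nu$. Hence
$iD\Phi\,v=\sum(\nu\cdot\varpi)z^\nu U_\nu$.

A product $z^{\mu}z^{\mu'}\overline{z^{\mu''}}$ equals $z^\nu$, with
$\nu=\mu+\mu'-\mu''$, times a monomial in $I$ of degree
$\frac12(|\mu|+|\mu'|+|\mu''|-|\nu|)$. Therefore
\[
N(\Phi)=\sum_{|\nu|\le9}z^\nu N_\nu(I,U),
\]
where $N_\nu$ is a polynomial in $I$ and $U=(U_\mu)_{\mu\in\La}$ with
values in $L^1\cap L^2$. Counting degrees, we find that $N_\nu(0,U)=0$
if $|\nu|=1$, and that
\begin{equation}\label{N0}
N_\nu(0,U)=\kappa(2-\delta_{jk})U_{\one_j}U_{\one_k}U_{\one_l}
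\qquad\text{if }\nu=\one_j+\one_k-\one_l,\quad l\ne j,k .
\end{equation}

Let $\Pi_\nu=1$ for $\nu\in\La_0$ and $\Pi_\nu=1-P_c$ for
$\nu\in\La_1$. Consider the system
\begin{equation}\label{system}
(H_0-\nu\cdot\varpi)U_\nu+\Pi_\nu N_\nu(I,U)=0
\quad\text{in }\Pi_\nu(L^1\cap L^2),\qquad\nu\in\La,
\end{equation}
for the unknowns $\varpi\in\R^{K+1}$ and $U_\nu\in\Pi_\nu W$, subject to
$(\phi_j,U_{\one_j})=1$. If $|\nu|=3$, then
$H_0-\om_\nu:\Pi_\nu W\to\Pi_\nu(L^1\cap L^2)$ is invertible. Indeed,
$\om_\nu$ is not an eigenvalue, and either $\om_\nu<0$, so that Lemma
\ref{th:res} applies, or both spaces are the span of the $\phi_j$. Thus
at $I=0$ the system has the solution
\[
\varpi_j=e_j,\qquad U_{\one_j}=\phi_j,\qquad
U_\nu=-(H_0-\om_\nu)^{-1}\Pi_\nu N_\nu(0,U)\quad(|\nu|=3).
\]
By \eqref{N0}, the derivative of the system in $(\varpi,U)$ at this
point is block triangular. Its diagonal blocks are the operators
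$H_0-\om_\nu$ just considered and the maps
$(u,a)\mapsto(H_0-e_j)u-a\phi_j$, where $u\perp\phi_j$ and $a\in\R$.
The latter are invertible by Lemma \ref{th:res}. The implicit function
theorem therefore solves \eqref{system} for small $I$. Equation
\eqref{profile} then holds with $R_\nu=P_cN_\nu$ for $\nu\in\La_1$ and
$R_\nu=N_\nu$ for $|\nu|\ge5$. \myendproof

We record some consequences. We have
$\Phi(e^{i\theta}z)=e^{i\theta}\Phi(z)$, and so $D\Phi\,(iz)=i\Phi$. At
$z=s\one_m$ with $s>0$, all the monomials $z^\nu$ except $z^{\one_m}$
vanish. There \eqref{profile} reduces to \eqref{Q.eq}, and hence
\begin{equation}\label{PhiQ}
\Phi(s\one_m)=Q_{m,s}.
\end{equation}
The formulas for $\Phi$ and $R$ and Lemma \ref{th:index} (ii) give
\begin{gather}
|\varpi_j-e_j|\lec|z|^2,\qquad
\Big\|D^l\Big(\Phi-\sum_jz_j\phi_j\Big)\Big\|_W\lec|z|^{3-l}
\quad(l=0,1,2),\label{Phi.est}\\
\Big\|R-\sum_{\nu\in\La_1}z^\nu G_\nu\Big\|_{L^1\cap L^2}\lec|z|^2\si,
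\qquad\norm{DR}_{L^1\cap L^2}\lec|z|^2 .\label{R.est}
\end{gather}

\subsection{Coordinates}

From now on, $\psi$ is the solution in Theorem \ref{mainthm}.

\begin{lemma}\label{th:coord}
The solution exists for all $t\ge0$ and can be written as
$\psi=\Phi(z)+\eta$, where $z\in C^1([0,\infty),\C^{K+1})$ and
\begin{equation}\label{orth}
\bka{i\eta,D\Phi(z)\zeta}=0\qquad\text{for all }\zeta\in\C^{K+1}.
\end{equation}
For all $t\ge0$,
\begin{equation}\label{size}
|z|+\norm{\eta}_{H^1}\lec n\lec|z_0|+|z_1|,\qquad
\norm{\eta-P_c\eta}_X\lec n^2\norm{\eta}_X .
\end{equation}
\end{lemma}

\myproof The conservation laws give
$\norm{\psi}_{H^1}^2\lec n^2+\norm{\psi}_{H^1}^4$. By continuity
$\norm{\psi}_{H^1}\lec n$, and the solution is global.

With $\eta=\psi-\Phi(z)$, condition \eqref{orth} is a smooth equation
for $(z,\psi)\in\C^{K+1}\times H^{-1}$. Its $z$-derivative at the origin
is, up to sign, the standard symplectic form on $\C^{K+1}$. It thus
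determines $z$ as a smooth function of small $\psi\in H^{-1}$, which
vanishes at $\psi=0$. Hence $z(t)$ is $C^1$ and
$|z|+\norm{\eta}_{H^1}\lec n$. By \eqref{orth} and \eqref{Phi.est},
$|(\phi_j,\eta)|\lec n^2\norm{\eta}_X$. This proves the last estimate in
\eqref{size}, and shows that $x_j:=(\phi_j,\psi)=z_j+O(n^3)$.

Finally, $H_0\ge e_2$ on the orthogonal complement of $\phi_0$ and
$\phi_1$, and $\cE-e_2\cM$ is conserved. Therefore
\begin{align*}
(e_0-e_2)(|x_0|^2+|x_1|^2)&\le\bka{(H_0-e_2)\psi,\psi}\\
&=\bka{(H_0-e_2)\psi_0,\psi_0}+O(n^4)\le\tfrac12(e_1-e_2)n^2 .
\end{align*}
This gives $|z_0|+|z_1|\gec n$. \myendproof

\subsection{Basic estimates}

Define the following functions of time:
\[
\si=\si(z),\qquad b=\si+\norm{\eta}_X,\qquad r=\dot z-v(z),\qquad
Z_\nu=z^\nu\quad(\nu\in\La_1).
\]
Note that $|Z_\nu|\le\si\le b\lec n$. By \eqref{Sch} and
\eqref{profile},
\begin{equation}\label{eta.eq}
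i\partial_t\eta+iD\Phi\,r=H_0\eta+R+F,\qquad F=N(\Phi+\eta)-N(\Phi).
\end{equation}
Let $F_2=F-N'(\Phi)\eta$. Pointwise,
$|F|\lec(|\Phi|^2+|\eta|^2)|\eta|$ and
$|F_2|\lec(|\Phi|+|\eta|)|\eta|^2$. So \eqref{product} and \eqref{size}
give
\begin{equation}\label{F.est}
\norm{F}_Y\lec n^2\norm{\eta}_X,\qquad
|\bka{F_2,g}|\lec n\norm{\eta}_X^2\norm{g}_{H^1}.
\end{equation}
For $\la\in[2e_0,0]$, the {\it action} of the profile is
\begin{equation}
S_\la(z)=\cE[\Phi(z)]-\la\cM[\Phi(z)] .
\end{equation}

\begin{lemma}[Basic estimates]\label{th:basic}
For $t\ge0$ and $\la\in[2e_0,0]$,
\begin{gather}
|r|+\sum_{\nu\in\La_1}|\dot Z_\nu+i\om_\nu Z_\nu|\lec n^2b,
\label{r.est}\\
\frac d{dt}S_\la(z)=\sum_{\nu\in\La_1}(\om_\nu-\la)
\bka{\eta,iZ_\nu G_\nu}+O(n^2b^2).\label{flux}
\end{gather}
\end{lemma}

\myproof The operator $L=H_0+N'(\Phi)$ is symmetric for
$\bka{\cdot,\cdot}$. Fix $\zeta\in\C^{K+1}$. Differentiating
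\eqref{profile} in the direction $\zeta$ gives
$LD\Phi\,\zeta=iD^2\Phi(v,\zeta)+iD\Phi\,(Dv\,\zeta)+DR\,\zeta$. By
\eqref{orth} and its time derivative,
\begin{align*}
\bka{L\eta,D\Phi\,\zeta}&=-\bka{i\eta,D^2\Phi(v,\zeta)}
+\bka{\eta,DR\,\zeta},\\
\bka{i\partial_t\eta,D\Phi\,\zeta}&=-\bka{i\eta,D^2\Phi(v+r,\zeta)} .
\end{align*}
The right side of \eqref{eta.eq} is $L\eta+R+F_2$. Pairing that equation
with $D\Phi\,\zeta$, we get
\begin{equation}\label{mod}
\bka{iD\Phi\,r,D\Phi\,\zeta}=\bka{i\eta,D^2\Phi(r,\zeta)}
+\bka{R+F_2,D\Phi\,\zeta}+\bka{\eta,DR\,\zeta}.
\end{equation}
At each time this holds for every $\zeta$.

Take $\zeta=ir$. By \eqref{Phi.est}, the left side of \eqref{mod} is
$(1+O(n^2))|r|^2$ and the first term on the right is $O(n^2|r|^2)$. The
other terms are $O(n^2b|r|)$, by \eqref{Phi.est}, \eqref{R.est},
\eqref{F.est} and $(\phi_j,G_\nu)=0$. Hence $|r|\lec n^2b$. Since
$\dot Z_\nu=-i(\nu\cdot\varpi)Z_\nu+O(n^2|r|)$, we obtain \eqref{r.est}.

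Next let $v_\la=v+i\la z$. By \eqref{profile}, the gradient of
$\cE-\la\cM$ at $\Phi$ is $iD\Phi\,v_\la+R$. By gauge invariance it is
orthogonal to $i\Phi=D\Phi\,(iz)$, so we may replace $\dot z$ by
$v_\la+r$ in the chain rule:
\begin{align*}
\frac d{dt}S_\la(z)&=\bka{iD\Phi\,v_\la+R,\,D\Phi\,(v_\la+r)}\\
&=-\bka{iD\Phi\,r,D\Phi\,v_\la}+\bka{R,D\Phi\,v_\la}+\bka{R,D\Phi\,r}\\
&=-\bka{\eta,DR\,v_\la}-\bka{i\eta,D^2\Phi(r,v_\la)}
-\bka{F_2,D\Phi\,v_\la}+\bka{R,D\Phi\,r}.
\end{align*}
In the last step we used \eqref{mod} with $\zeta=v_\la$. The last three
terms are $O(n^2b^2)$, by \eqref{F.est}, \eqref{r.est} and
$|v_\la|\lec n$. As $v_\la$ annihilates $I$, Lemma \ref{th:index} (ii)
gives
\[
DR\,v_\la=-i\sum_\nu(\nu\cdot\varpi-\la)z^\nu R_\nu(I)
=-i\sum_{\nu\in\La_1}(\om_\nu-\la)Z_\nu G_\nu+O_Y(n^2\si).
\]
This proves \eqref{flux}. \myendproof

\subsection{Decomposition of $\eta$}

Let $A=\norm{\eta(0)}_Y$, which is finite because $\psi_0\in L^1\cap
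L^2$. All remaining errors will be measured by
\begin{equation}\label{beta.def}
\be=\si+\al*\si+A\al .
\end{equation}
For $\nu\in\La_1$ let
$\Xi_\nu=\int_0^\infty e^{-is(H_0-\om_\nu)}G_\nu\,ds$, as in Lemma
\ref{th:out}.

\begin{lemma}[Dispersion estimates]\label{th:eta}
We have $b\lec\be$ for $t>0$, and
\begin{equation}\label{eta.main}
\Big\|\eta(t)+i\sum_{\nu\in\La_1}Z_\nu(t)\Xi_\nu\Big\|_X
\lec n^{1/6}\be(t),\qquad t\ge1/n .
\end{equation}
\end{lemma}

\myproof By \eqref{R.est}, \eqref{F.est} and \eqref{r.est}, equation
\eqref{eta.eq} has the form
\[
i\partial_t\eta=H_0\eta+\sum_{\nu\in\La_1}Z_\nu G_\nu+O_Y(n^2b).
\]
We apply Duhamel's formula and \eqref{decay} to $P_c\eta$, and
\eqref{size} to $\eta-P_c\eta$. This yields
\begin{equation}\label{Duhamel}
\Big\|\eta(t)+i\sum_{\nu\in\La_1}\int_0^tZ_\nu(t-s)e^{-isH_0}G_\nu\,ds
\Big\|_X\lec\min(1,t^{-1/6})A\al+n^2(b+\al*b).
\end{equation}
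The integrals are $O_X(\al*\si)$. After absorbing $n^2b$ we get
$b\lec\be+n^2\al*b$. Convolve this with $\al$. Since $\al*\al\lec\al$,
the result is $\al*b\lec\be+n^2\al*b$. Here $\al*b$ is finite because
$b$ is bounded. We conclude that
\begin{equation}\label{b.est}
b+\al*b\lec\be .
\end{equation}

Now let $t\ge1/n$. The right side of \eqref{Duhamel} is then
$O(n^{1/6}\be)$, and it remains to compare each integral with
$Z_\nu(t)\Xi_\nu$. By \eqref{decay}, the range $s\ge1/n$ contributes
$O_X(n^{1/6}\al*\si)$ to the former and $O_X(n^{1/6}\si)$ to the latter.
For $s\le1/n$ we integrate \eqref{r.est}. As $\al\ge n^{4/3}$ on
$(0,1/n]$, we find
\[
|Z_\nu(t-s)-e^{is\om_\nu}Z_\nu(t)|\lec n^2\int_0^{1/n}b(t-s')\,ds'
\le n^{2/3}(\al*b)(t)\lec n^{2/3}\be(t).
\]
Since $\norm{e^{-isH_0}G_\nu}_X$ is integrable in $s$, \eqref{eta.main}
follows. \myendproof

\subsection{Fermi Golden Rule}

\begin{proposition}[Dissipation of the action]\label{th:diss}
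Let $\la\in[2e_0,0]$. For $t>0$,
\begin{equation}\label{Sdot}
\Big|\frac d{dt}S_\la(z)\Big|+\Big|\frac d{dt}\cM[\Phi(z)]\Big|
\lec\be^2 .
\end{equation}
Moreover, there is a $C^1$ function
$\tilde S_\la(t)=S_\la(z(t))+O(\si^2)$ such that
\begin{equation}\label{diss}
\frac d{dt}\tilde S_\la\le-c\,\si^2+Cn^{1/6}\be^2,\qquad t\ge1/n .
\end{equation}
\end{proposition}

\myproof Estimate \eqref{Sdot} follows from \eqref{flux}, from
$b\lec\be$, and from $e_0\cM[\Phi]=S_0-S_{e_0}$.

For $t\ge1/n$, insert \eqref{eta.main} into \eqref{flux}:
\[
\frac d{dt}S_\la(z)=-\Re\sum_{\mu,\nu\in\La_1}(\om_\nu-\la)
(G_\nu,\Xi_\mu)\bar Z_\nu Z_\mu+O(n^{1/6}\be^2).
\]
By \eqref{r.est}, $\frac d{dt}(\bar Z_\nu Z_\mu)
=i(\om_\nu-\om_\mu)\bar Z_\nu Z_\mu+O(n^2\be^2)$. Lemma \ref{th:index}
(i) allows us to define
\[
\tilde S_\la=S_\la(z)+\Re\sum_{\mu\ne\nu}
\frac{(\om_\nu-\la)(G_\nu,\Xi_\mu)}{i(\om_\nu-\om_\mu)}\,
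\bar Z_\nu Z_\mu ,
\]
and then
\[
\frac d{dt}\tilde S_\la=-\sum_{\nu\in\La_1}(\om_\nu-\la)
\bka{G_\nu,\Xi_\nu}|Z_\nu|^2+O(n^{1/6}\be^2).
\]
Every term of this sum is nonnegative, by Lemma \ref{th:out} and
$\la\le0$. We keep only the indices $\nu=2\one_k-\one_m$ with
$m\in\{0,1\}$ and $k>m$. For these, A2 gives $\om_\nu>0$ and
$\bka{G_\nu,\Xi_\nu}>0$. The sum is therefore at least a constant times
\[
|z_0|^2\sum_{k\ge1}|z_k|^4+|z_1|^2\sum_{k\ge2}|z_k|^4 .
\]
This is $\gec\si^2$, because $|z|\lec|z_0|+|z_1|$ by \eqref{size}.
\myendproof

\section{Converging to a bound state}

In this section we integrate \eqref{diss} without a weight. For $t\ge1$
let
\begin{equation}
J(t)=\int_t^\infty\be(s)^2\,ds .
\end{equation}

\begin{proposition}\label{th:limit}
We have $\si\in L^2(0,\infty)$ and $J(1)<\infty$. There are
$m\in\{0,1\}$ and $n_+\sim n$ such that
\begin{equation}
\rho(t):=\Big(\sum_{j\ne m}|z_j(t)|^2\Big)^{1/2}\to0,\qquad
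|z_m(t)|\to n_+\qquad(t\to\infty).
\end{equation}
Furthermore, for all large $t$,
\begin{equation}\label{zm.est}
\big||z_m(t)|-n_+\big|\lec\rho(t)+n^{-1}J(t).
\end{equation}
\end{proposition}

\myproof By Lemma \ref{th:conv} with $T=1$,
\[
\int_1^\tau\be^2\,dt\lec A^2+\int_0^\tau\si^2\,dt .
\]
Integrate \eqref{diss} with $\la=0$ over $[1/n,\tau]$. Since
$\tilde S_0$ and $\si$ are bounded,
\[
\int_0^\tau\si^2\,dt\le C_*+Cn^{1/6}\int_0^\tau\si^2\,dt .
\]
Hence $\si\in L^2(0,\infty)$ and $J(1)<\infty$.

By \eqref{r.est}, $\dot z$ is bounded. Thus $\si$ is Lipschitz in $t$,
and so $\si\to0$. As $|z|\gec n$, definition \eqref{sigma.def} shows
that $z_j\to0$ for $j\ge2$ and that $\min(|z_0|,|z_1|)\to0$. On the
other hand, $\max(|z_0|,|z_1|)\gec n$. By continuity, the maximum is
attained at one fixed $m\in\{0,1\}$ for all large $t$. For this $m$ we
have $\rho\to0$, and $|z_m|\sim n$ for large $t$.

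By \eqref{PhiQ} and \eqref{Phi.est},
\[
\cM[\Phi(z)]=\cM[Q_{m,|z_m|}]+O(n\rho),\qquad
\frac d{ds}\cM[Q_{m,s}]=s+O(s^3).
\]
Together with \eqref{Sdot} this gives, for large $t<t'$,
\[
\big||z_m(t)|-|z_m(t')|\big|\lec\rho(t)+\rho(t')+n^{-1}J(t).
\]
So $|z_m|$ has a limit $n_+\sim n$, and \eqref{zm.est} follows on
letting $t'\to\infty$. \myendproof

\section{Rate of convergence}

Let $m$ and $n_+$ be as in Proposition \ref{th:limit}. Fix $t_0\ge1/n$
so large that $J(t_0)\le n^3$, and that $|z_m|\sim n$ and \eqref{zm.est}
hold for $t\ge t_0$. Let $\theta(t)$ be a continuous argument of
$z_m(t)$ on $[t_0,\infty)$, extended by a constant to $[0,t_0]$, and put
\[
y(t)=e^{-i\theta(t)}z(t)-n_+\one_m .
\]
The main result of this section is the following.

\begin{proposition}\label{th:rate}
$\displaystyle\limsup_{t\to\infty}t^{1/2}|y(t)|\lec n^{-1}$.
\end{proposition}

It is an immediate consequence of Lemmas \ref{th:tail} and \ref{th:y}
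below. Both lemmas rest on three facts, valid for $t\ge t_0$.

First, \eqref{zm.est} and $J\le n^3$ give
\begin{equation}\label{y.est}
|y|^2\lec\rho^2+nJ .
\end{equation}

Second, \eqref{sigma.def} and $|z_m|\sim|z|\sim n$ give
\begin{equation}\label{rho.est}
n\rho^2\lec\si\lec n^2\rho,\qquad\text{and}\qquad
n^2|z_0|\lec\si\quad\text{if }m=1 .
\end{equation}

Third, fix $\la=E_{m,n_+}=e_m+O(n^2)$, which lies in $[2e_0,0]$, and let
$S_+=S_\la(n_+\one_m)$. The function $S_\la$ is gauge invariant, and
$n_+\one_m$ is a critical point of it by \eqref{PhiQ} and \eqref{Q.eq}.
By \eqref{Phi.est}, the smooth function
$S_\la(z)-\frac12\sum_j(e_j-\la)|z_j|^2$ vanishes to fourth order at
$z=0$, so its Hessian is $O(n^2)$ where $|z|\lec n$. Taylor's formula at
$n_+\one_m$ therefore gives
\begin{equation}\label{Taylor}
S_\la(z)-S_+=\frac12\sum_{j\ne m}(e_j-e_m)|z_j|^2+O(n^2|y|^2).
\end{equation}

\begin{lemma}[Decay of the dissipation]\label{th:tail}
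$\displaystyle\limsup_{T\to\infty}TJ(T)\lec n^{-2}$.
\end{lemma}

\myproof Let $T\ge t_0$, $w(t)=\min(1+t,T)^{3/4}$, and
\[
B=\int_{t_0}^\infty w^2\be^2\,dt .
\]
This is finite because $w$ is bounded. Since
$(1+t)^{3/4}\al\in L^2(1,\infty)$, Lemma \ref{th:conv} gives
\begin{equation}\label{B.est}
B\lec C_*+\int_{t_0}^\infty w^2\si^2\,dt .
\end{equation}
By \eqref{y.est}--\eqref{Taylor},
\begin{equation}\label{Loj}
|\tilde S_\la-S_+|\lec|y|^2+\si^2\lec n^{-1}\si+nJ ,
\end{equation}
and the right side tends to $0$ as $t\to\infty$.

Multiply \eqref{diss} by $w^2$ and integrate over $[t_0,\infty)$. On the
left we integrate by parts, using the primitive $\tilde S_\la-S_+$. There
is no boundary term at infinity, and the one at $t_0$ is bounded
independently of $T$. With \eqref{B.est} and \eqref{Loj} we obtain
\[
B\lec C_*+n^{1/6}B+\int_{t_0}^\infty(w^2)'\,(n^{-1}\si+nJ)\,dt .
\]
By the Cauchy--Schwarz inequality and by Fubini's theorem, respectively,
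\[
\int_{t_0}^\infty(w^2)'\si\,dt\le2\norm{w'}_{L^2}B^{1/2}
\lec T^{1/4}B^{1/2},\qquad
\int_{t_0}^\infty(w^2)'J\,dt\le B .
\]
Hence $B\lec C_*+n^{1/6}B+n^{-1}T^{1/4}B^{1/2}$, which implies
$B\lec C_*+n^{-2}T^{1/2}$. Since $T^{3/2}J(T)\le B$, the lemma follows.
\myendproof

\begin{lemma}[Bound states estimates]\label{th:y}
For $t\ge t_0$ we have $|y(t)|^2\lec J(t)$.
\end{lemma}

\myproof Integrating \eqref{Sdot} over $[t,\infty)$ gives
$|S_\la(z)-S_+|\lec J$. All the coefficients $e_j-e_m$ in \eqref{Taylor}
are positive, except when $m=1$ and $j=0$. In that case we use the
equation $\dot z_0=-i\varpi_0z_0+r_0$, in which $\varpi_0$ is real. By
\eqref{r.est} and \eqref{rho.est},
\[
\Big|\frac d{dt}|z_0|^2\Big|\le2|z_0||r|\lec n^2|z_0|\be\lec\si\be
\le\be^2 .
\]
Since $z_0\to0$, integration over $[t,\infty)$ yields $|z_0|^2\lec J$.

Thus, for either value of $m$, \eqref{Taylor} gives
$\rho^2\lec J+n^2|y|^2$. We insert this into \eqref{y.est} and absorb
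the term $n^2|y|^2$. \myendproof

\noindent{\it Proof of Theorem \ref{mainthm}}.\quad
By \eqref{PhiQ}, \eqref{Phi.est} and Lemma \ref{th:eta},
\begin{equation}\label{final}
\norm{\psi-Q_{m,n_+}e^{i\theta}}_{L^2\loc}\lec|y|+\norm{\eta}_X
\lec|y|+\be .
\end{equation}
Splitting the convolution in \eqref{beta.def} at $t/2$, we get
\[
\be(t)\lec\sup_{t/2\le s\le t}\si(s)
+\al(t/2)\,t^{1/2}\norm{\si}_{L^2(0,\infty)}+A\al(t).
\]
For $t\ge2t_0$ the last two terms are at most $C_*t^{-5/6}$, and
$\si\lec n^2|y|$ on $[t/2,t]$ by \eqref{rho.est}. So Proposition
\ref{th:rate} gives $\limsup_{t\to\infty}t^{1/2}\be(t)\lec n$. Combining
this with \eqref{final} and Proposition \ref{th:rate}, we obtain
\eqref{eq:main} with a constant $C_0$ that depends only on $V$ and
$r_1$. The bounds on $n_+$ are part of Proposition \ref{th:limit}.
\myendproof

\myremark The closeness of $\psi_0$ to $n\phi_1$ was used only in Lemma
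\ref{th:coord}, through the inequalities $\norm{\psi_0}_{H^1}\le Cn$ and
$\bka{(H_0-e_2)\psi_0,\psi_0}\le-cn^2$. The conclusion of Theorem
\ref{mainthm} therefore holds for every $\psi_0\in H^1\cap L^1$ that
satisfies them, with $C_0$, $C_1$ and $n_0$ depending also on $c$ and
$C$. This includes data near the ground states, and all small nonzero
combinations of $\phi_0$ and $\phi_1$.

\end{document}
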